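# Limit laws for heterogeneous random walks with and without confinement, with application to subrecoil laser cooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the heterogeneous random walk (HRW) of subrecoil laser cooling, whose jump rate vanishes as $|p|^\alpha$ with $\alpha>1$, without a renewal approximation. For the confined walk, we prove that the propagator and the limit laws of time averages are those of the exponential renewal model, an agreement previously found numerically. We then allow any waiting-time distribution with finite conditional mean. The limit law of a non-integrable power of the momentum is independent of the jump distribution, but it determines the waiting-time distribution uniquely. Deterministic waiting times give the smallest fluctuations in convex order. Finally, we remove the confinement and obtain the limit law of the time-averaged kinetic energy for every $\alpha>1$. The known transition at $\alpha=3$ is replaced by transitions at $\alpha=2$ and $\alpha=6$. The time-averaged energy tends to zero in probability if and only if $\alpha>4$, although its ensemble average always diverges. At $\alpha=4$ it converges without rescaling to an elementary distribution.

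## I. Introduction

A master equation can have a time-independent solution that is not normalizable. Such an infinite invariant density still governs the dynamics at long times, but rescaled time averages remain random [1]. For observables integrable with respect to this density, the Darling–Kac theorem gives the Mittag-Leffler law [2]. Other laws arise for non-integrable observables [3,4].

Subrecoil laser cooling is a physical example. The momentum of an atom performs a heterogeneous random walk (HRW) with jump rate $R(p)\propto|p|^\alpha$ near $p=0$ [5,6]. Both $\alpha=2$ and $\alpha=4$ have been realized [7]. The standard theory treats the trapping times near the origin and the recycling times between them as independent, and it predicts momentum distributions with and without confinement [6]. A scaling analysis of the kinetic equation supports this theory [8].

Barkai, Radons, and Akimoto studied time averages in a renewal model with exponential waiting times [9,10]. They found a transition of the kinetic energy at $\alpha=3$ and obtained its limit density for $\alpha=4$ and $6$. Akimoto, Barkai, and Radons then compared this exponential model with a deterministic renewal model and with the confined HRW [11]. They showed that the two renewal models have different ergodicity breaking (EB) parameters for $\alpha>3$. Simulations and a consistency argument indicated that the HRW agrees with the exponential model. Recent work treats extreme values [12] and the mean energy in a spatial harmonic trap, the latter by a renewal approximation and simulations [13].

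These results leave three questions. Is the exponential model asymptotically exact for the HRW? Which microscopic details survive in the non-integrable phase? What happens to time averages when the momentum is not confined? We answer all three. Stable limit theorems for mixing Markov chains [14] make the first answer plausible for time averages, and we also obtain it for the propagator, uniformly in $p$. The third question lies outside the renewal models of Refs. [9–11], which omit the recycling excursions.

Section II defines the models. Section III treats the confined walk and classifies its limit laws, and Sec. IV treats the unconfined walk. Section V concludes. The appendices contain three technical proofs.

## II. Stochastic models

We use the jump rate of Ref. [11],
$$R(p)=c^{-1}\min(|p|,p_0)^\alpha,\qquad R_0=p_0^\alpha/c,\qquad \gamma=1/\alpha<1. \tag{1}$$
The jump density $G$ is even, continuous, positive, and nonincreasing on $[0,\infty)$, with finite variance $\sigma^2$. The Gaussian of Ref. [11] is one example.

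In the *unconfined* model, the transition density is $K(p,p')=G(p'-p)$ on the real line. In the *confined* model, walls at $\pm p_{\max}$ with $p_{\max}\ge p_0$ reflect the walk, so that $K(p,p')=\sum_nG(2np_{\max}-p+(-1)^np')$. In the confined case we use only
$$K(p,p')=K(p',p),\qquad \int K(p,p')\,dp'=1,\qquad 0<K_-\le K\le K_+<\infty. \tag{2}$$

After a jump to $p$, the atom waits for a time $\xi/R(p)$. The factors $\xi>0$ are independent and identically distributed, independent of the jumps, and satisfy $\langle\xi\rangle=1$. The HRW of Ref. [11] has exponential $\xi$. Its exponential and deterministic models have constant $K$, with $\xi$ exponential and $\xi=1$, respectively.

The process starts at $t=0$ with a jump from a fixed momentum $p_{\rm in}$. In the confined case all estimates are uniform in $p_{\rm in}$, so a uniform initial distribution is also covered.

For an observable $\mathcal O\ge0$, let $\mathcal S(t)=\int_0^t\mathcal O(p(t'))dt'$. The time average is $\overline{\mathcal O}(t)=\mathcal S(t)/t$. Define $Q(z)=1-\langle e^{-z\xi}\rangle$. This function is increasing and concave with $Q(0)=0$ and $Q'(0)=1$, so
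$$0\le Q(z+z')-Q(z)\le Q(z')\le\min(1,z'). \tag{3}$$
Conditioning on the first sojourn shows that $h(p_{\rm in})=\int_0^\infty e^{-st}\langle e^{-u\mathcal S(t)}\rangle dt$ satisfies
$$h=K[f+(1-q)h], \tag{4}$$
where $K$ acts as an integral operator, $q=Q((s+u\mathcal O)/R)$, and $f=q/(s+u\mathcal O)$. Because $q\ge Q(s/R_0)>0$, Eq. (4) has a unique bounded solution for every bounded $f$. This solution is nonnegative if $f$ is.

To study long times, we measure $t$ in units of $\lambda$ and $\mathcal S$ in units of $b(\lambda)$. The transform $h_\lambda=\int_0^\infty e^{-st}\langle e^{-u\mathcal S(\lambda t)/b(\lambda)}\rangle dt\le1/s$ solves Eq. (4) with
$$q_\lambda=Q(z_1+z_2),\qquad f_\lambda=\frac{z_1}{s}\,\frac{Q(z_1+z_2)}{z_1+z_2}\le\frac{Q(z_1)}{s},\qquad z_1=\frac{s}{\lambda R},\quad z_2=\frac{u\mathcal O}{bR}. \tag{5}$$

Appendix A proves the following criterion. Suppose that $b(\lambda t)/b(\lambda)\to t^\nu$ with $\nu>0$, that $h_\lambda\to\Pi(u,s)$ for all $u,s>0$, and that $\Pi(0+,s)=1/s$. Then
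$$\frac{\mathcal S(t)}{b(t)}\Rightarrow Z,\qquad \int_0^\infty e^{-st}\langle e^{-ut^\nu Z}\rangle dt=\Pi(u,s), \tag{6}$$
where $\Rightarrow$ denotes convergence in distribution. The function $\Pi$ determines the law of $Z$.

We write $L_\mu$ for a stable variable with $\langle e^{-uL_\mu}\rangle=e^{-u^\mu}$, and $M_\mu=L_\mu^{-\mu}$ for the Mittag-Leffler variable. The latter corresponds to $\nu=\mu$ and $\Pi=s^{\mu-1}/(s^\mu+u)$.

## III. Confined heterogeneous random walk

### A. Comparison with the renewal models

Let $h$ solve Eq. (4) with bounded $f\ge0$. Integrating the equation and using the symmetry of $K$ gives $\int qh=\int f$. Hence $\int f/\int q$ is a weighted average of $h$. Moreover, $Kf$ and $K(qh)$ both lie between $0$ and $K_+\int f$.

Write $\operatorname{osc}h=\sup h-\inf h$ and $\eta=2p_{\max}K_-$. The kernel $K-K_-$ is nonnegative with mass $1-\eta$, which gives Doeblin's contraction $\operatorname{osc}Kh\le(1-\eta)\operatorname{osc}h$. From $h=Kh+K(f-qh)$ we obtain $\eta\operatorname{osc}h\le2K_+\int f$. Therefore,
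$$\sup_p\left|h(p)-\frac{\int f}{\int q}\right|\le\frac{2K_+}{\eta}\int f. \tag{7}$$
The ratio $\int f/\int q$ is the exact Montroll–Weiss solution for constant $K$. The renewal approximation to the transform thus has relative error at most $(2K_+/\eta)\int q$, for every observable and every law of $\xi$.

### B. Infinite invariant density and scaling function

In this subsection $\xi$ is exponential. Let $J(p,p',t)$ be the rate density of jumps landing at $p'$ at time $t>0$, given $p_{\rm in}=p$. Conditioning on the last jump gives the propagator
$$\rho(p,t)=K(p_{\rm in},p)e^{-R(p)t}+\int_0^tJ(p_{\rm in},p,t')e^{-R(p)(t-t')}dt'. \tag{8}$$
The Laplace transform $\hat J(\cdot,p',s)$ solves Eq. (4) with $q=s/(s+R)$ and $f=(1-q)K(\cdot,p')$. Since $|\int f-1|\le K_+\int q$, Eq. (7) yields
$$\hat J(p,p',s)=\frac1{\int q}+O(1),\qquad \int q\sim As^\gamma\qquad(s\to0), \tag{9}$$
uniformly in $p$ and $p'$. Here, for any law of $\xi$,
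$$A=\int_{-\infty}^\infty Q(c|x|^{-\alpha})\,dx=2\Gamma(1-\gamma)c^\gamma\langle\xi^\gamma\rangle. \tag{10}$$

Pointwise inversion of Eq. (9) requires a Tauberian condition, which reversibility supplies. The generator $\mathcal L=R(K-1)$ is bounded, self-adjoint, and nonpositive on $L^2(dp/R)$. The functions $v_p=RK(\cdot,p)$ belong to this space, and
$$J(p,p',t)=(v_p,e^{t\mathcal L}v_{p'}). \tag{11}$$
In particular, $J(0,0,t)$ is nonincreasing. Karamata's theorem states that a nonnegative monotone function with Laplace transform asymptotic to $s^{-\gamma}$ is asymptotic to $t^{\gamma-1}/\Gamma(\gamma)$ [15]. Thus $J(0,0,t)\sim t^{\gamma-1}/[A\Gamma(\gamma)]$.

The function $D_p(t)=\|e^{t\mathcal L/2}(v_p-v_0)\|^2$ is also nonincreasing. Its Laplace transform is $\hat J(p,p,s)+\hat J(0,0,s)-2\hat J(p,0,s)$, which is bounded by Eq. (9). Hence $D_p(t)\le C/t=o(t^{\gamma-1})$ uniformly in $p$. The Cauchy–Schwarz inequality now gives $J(p,p',t)\sim t^{\gamma-1}/[A\Gamma(\gamma)]$ uniformly in $p$ and $p'$.

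We insert this in Eq. (8). For fixed $t_0$, the first term and the part $t'<t_0$ of the integral are $O(e^{-R(p)(t-t_0)})$, because $J$ is bounded. For large $t_0$, the remaining part is at least a constant times $(t^\gamma-t_0^\gamma)e^{-R(p)(t-t_0)}$, so it dominates. Therefore,
$$\rho(p,t)=\frac{1+o(1)}{A\Gamma(\gamma)}\int_0^t t'^{\,\gamma-1}e^{-R(p)(t-t')}dt'\qquad\text{uniformly in }p. \tag{12}$$
This is the asymptotic propagator of the exponential model [11]. Taking $p\propto t^{-\gamma}$ gives its scaling function. Fixing $p\ne0$ gives the infinite invariant density
$$\lim_{t\to\infty}t^{1-\gamma}\rho(p,t)=\frac{\sin\pi\gamma}{2\pi c^\gamma\Gamma(1+\gamma)}\,\frac1{R(p)}. \tag{13}$$

### C. Distributional characteristics of time-averaged observables

We return to general $\xi$. By Eq. (7), it suffices to find the limits of $\lambda^\gamma\int q_\lambda$ and $\lambda^\gamma\int f_\lambda$. With $x=\lambda^\gamma p$, we have $z_1=cs|x|^{-\alpha}$ for $|p|<p_0$. Hence $\lambda^\gamma\int Q(z_1)dp\to As^\gamma$.

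*Integrable observables.* Suppose that $a_{\mathcal O}=\int\mathcal O/R\,dp<\infty$, and take $b=\lambda^\gamma$. By Eq. (3) and dominated convergence,
$$\lambda^\gamma\int[Q(z_1+z_2)-Q(z_1)]\,dp\to ua_{\mathcal O}. \tag{14}$$
On bounded intervals of $x$, $z_2\to0$ in $L^1(dx)$. The bound in Eq. (5) then gives $\lambda^\gamma\int f_\lambda\to As^{\gamma-1}$. We recover the Darling–Kac law,
$$t^{1-\gamma}\,\overline{\mathcal O}(t)\Rightarrow(a_{\mathcal O}/A)M_\gamma. \tag{15}$$

*The transition point.* Let $\mathcal O=|p|^{\alpha-1}$ and $b=\lambda^\gamma\ln\lambda$. Then $z_2=uc/(|x|\ln\lambda)$ for $|p|<p_0$, and the limit of $\lambda^\gamma\int f_\lambda$ is unchanged. For fixed $X$, the regions $|x|\le X$ and $|p|\ge p_0$ contribute $o(1)$ to the left side of Eq. (14). In the remaining region, $[Q(z_1+z_2)-Q(z_1)]/z_2$ is arbitrarily close to one for large $X$, and $\int z_2\,dx\to2\gamma cu$. Therefore,
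$$\frac{t^{1-\gamma}}{\ln t}\,\overline{\mathcal O}(t)\Rightarrow\frac{2\gamma c}{A}M_\gamma. \tag{16}$$

*Non-integrable observables.* Let $\mathcal O=|p|^\beta$ with $0<\beta<\alpha-1$. Put $\theta=\beta\gamma$ and $b=\lambda^{1-\theta}$. For $|p|<p_0$, both $q_\lambda$ and $f_\lambda$ are functions of $x$ alone. The region $|p|\ge p_0$ contributes $O(\lambda^{\gamma+\theta-1})=o(1)$. Thus $\lambda^\gamma\int q_\lambda$ and $\lambda^\gamma\int f_\lambda$ converge to
$$\psi(u,s)=\int_{-\infty}^\infty Q(z)\,dx,\qquad \Phi(u,s)=\int_{-\infty}^\infty\frac{Q(z)\,dx}{s+u|x|^\beta},\qquad z=\frac{c(s+u|x|^\beta)}{|x|^\alpha}. \tag{17}$$
It follows that
$$t^\theta\,\overline{\mathcal O}(t)\Rightarrow Z_\xi,\qquad \Pi=\Phi/\psi. \tag{18}$$
This law does not depend on $K$, $p_0$, or $p_{\max}$. In particular, the HRW and the exponential model have the same limit law.

If all moments of $\xi$ are finite and $\mathcal O=|p|^\beta$, then all moments converge in Eqs. (15), (16), and (18), as shown in Appendix B. The EB parameter, which is the relative variance of $\overline{\mathcal O}(t)$, therefore converges too.

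### D. Dependence on the waiting-time distribution

We first construct $Z_\xi$. Take Poisson points $(r_i,x_i,\xi_i)$ with intensity $dr\,dx\,\Pr(d\xi)$, where $r>0$ and $x\in\mathbb R$. Lay intervals of lengths $\tau_i=c\xi_i|x_i|^{-\alpha}$ end to end in the order of the $r_i$, and assign momentum $x_i$ to the $i$th interval. By Campbell's and Mecke's formulas for Poisson sums, the double Laplace transform of the integrated observable is $\int_0^\infty e^{-r\psi}\Phi\,dr=\Phi/\psi$. Its value at time one therefore has the law of $Z_\xi$.

In the variables $(\tau,\xi)$, the intensity factorizes as $2\gamma c^\gamma\tau^{-1-\gamma}d\tau\;\xi^\gamma\Pr(d\xi)$. Also $|x|^\beta=W\tau^{-\theta}$ with $W=(c\xi)^\theta$. Hence
$$Z_\xi\overset{d}{=}\sum_iW_i\,\tau_i^{-\theta}\ell_i, \tag{19}$$
where $\ell_i$ is the length of the part of the $i$th interval inside $[0,1]$. The intervals are the jumps of a $\gamma$-stable subordinator, and the law of this partition does not depend on $\xi$. The weights $W_i$ are independent of each other and of the partition, with law given by $\langle\,\cdot\,\rangle_*=\langle\xi^\gamma\,\cdot\,\rangle/\langle\xi^\gamma\rangle$.

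*Moments.* In the same variables,
$$\begin{aligned}\psi&=\frac{\gamma A}{\Gamma(1-\gamma)}\int_0^\infty\frac{d\tau}{\tau^{1+\gamma}}\big\langle1-e^{-s\tau-uW\tau^{1-\theta}}\big\rangle_*,\\ \Phi&=\frac{\gamma A}{\Gamma(1-\gamma)}\int_0^\infty\frac{d\tau}{\tau^{1+\gamma}}\int_0^\tau dt\,\big\langle e^{-(s+uW\tau^{-\theta})t}\big\rangle_*.\end{aligned} \tag{20}$$
Put $d_n=\gamma\langle W^n\rangle_*\Gamma(n-n\theta-\gamma)/\Gamma(1-\gamma)$ for $n\ge1$, whenever this is finite. At $u=0$ and $s=1$, we have $\psi=A$, $(-\partial_u)^n\psi=-Ad_n$, and $(-\partial_u)^n\Phi=Ad_n(n-n\theta-\gamma)/(n\theta+\gamma)$. Leibniz's rule applied to $\Pi\psi=\Phi$ gives
$$\langle Z_\xi^n\rangle=\frac{y_n}{\Gamma(1+n-n\theta)},\qquad y_n=\frac{n\,d_n}{\gamma+n\theta}+\sum_{k=1}^{n-1}\binom nk y_kd_{n-k}. \tag{21}$$
For the kinetic energy, $\beta=2$ and $\alpha>3$, this yields
$${\rm EB}=\frac{6\gamma\,\Gamma(2-2\gamma)^2}{\Gamma(3-4\gamma)}\left[1+\frac{3\Gamma(1-\gamma)\Gamma(2-5\gamma)}{5\gamma\,\Gamma(1-3\gamma)^2}\,\frac{\langle\xi^\gamma\rangle\langle\xi^{5\gamma}\rangle}{\langle\xi^{3\gamma}\rangle^2}\right]-1. \tag{22}$$
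The two EB formulas of Ref. [11] are the cases $\langle\xi^a\rangle=1$ and $\langle\xi^a\rangle=\Gamma(1+a)$.

*Minimal fluctuations.* The mean $\langle Z_\xi\rangle$ is always finite because $\gamma+\theta<1$. Given the partition, the conditional mean of Eq. (19) is a constant multiple of $Z_{\rm det}$, the limit for $\xi=1$. Jensen's inequality gives
$$\big\langle F(Z_{\rm det}/\langle Z_{\rm det}\rangle)\big\rangle\le\big\langle F(Z_\xi/\langle Z_\xi\rangle)\big\rangle\qquad\text{for every convex }F. \tag{23}$$

*Recovery of the waiting-time distribution.* Rescaling $x$ in Eq. (17) shows that $\psi(a^{1-\theta}u,as)=a^\gamma\psi(u,s)$. Hence
$$s\partial_s\psi=\gamma\psi-(1-\theta)u\partial_u\psi.$$
The integrand $I$ of $\Phi$ in Eq. (17) satisfies $x\partial_xI=\beta u\partial_uI-\alpha c|x|^{-\alpha}Q'(z)$, and $xI$ vanishes at zero and infinity. Integration over $x$ gives
$$\partial_s\psi=\gamma\Phi+\theta u\partial_u\Phi.$$
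We set $s=1$, eliminate $\partial_s\psi$, and substitute $\Phi=\Pi\psi$:
$$u\,\partial_u\ln\psi=\frac{\gamma(1-\Pi)-\theta u\,\partial_u\Pi}{1-\theta+\theta\Pi}. \tag{24}$$
Thus the law of $Z_\xi$ determines $\psi(u,1)$ up to a constant factor.

By Eq. (20), $\partial_u\psi(u,1)/\partial_u\psi(0,1)$ is the Laplace transform of $(c\tilde\xi)^\theta Y^{1-\theta}$. Here $\tilde\xi$ has law proportional to $\xi^{\gamma+\theta}\Pr(d\xi)$, and $Y$ is an independent gamma variable of shape $1-\gamma-\theta$. The characteristic function of $\ln Y$ is a ratio of gamma functions and has no zeros. Dividing by it recovers the law of $c\tilde\xi$, and hence that of $c\xi$.

Normalizing $Z_\xi$ amounts to changing $c$, and $\langle\xi\rangle=1$ removes this freedom. For fixed $\alpha$ and $0<\beta<\alpha-1$, we conclude that
$$Z_\xi/\langle Z_\xi\rangle\overset{d}{=}Z_{\xi'}/\langle Z_{\xi'}\rangle\quad\Longleftrightarrow\quad\xi\overset{d}{=}\xi'. \tag{25}$$
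Each waiting-time distribution therefore has its own universality class.

## IV. Unconfined heterogeneous random walk

Without walls, the recycling times have a heavy tail and compete with the trapping times. With $\mathbf 1$ denoting an indicator, we set
$$\mu=\min(\gamma,\tfrac12),\qquad A_*=A\,\mathbf 1_{\alpha\ge2}+\sigma\sqrt{2/R_0}\;\mathbf 1_{\alpha\le2}. \tag{26}$$

### A. Infinite invariant density and scaling function

In this subsection $\xi$ is exponential, $q=s/(s+R)$, and $q_0=s/(s+R_0)$. The kernel $g=K+\hat J=\sum_{n\ge0}K[(1-q)K]^n$ is symmetric. It satisfies $\int g(p,y)q(y)dy=1$, because $h=1$ solves Eq. (4) with $f=q$.

Replacing $q$ by $q_0$ gives the convolution kernel
$$g_0(p)=G(p)+\frac1{2\pi}\int\frac{(1-q_0)\chi(k)^2\cos kp}{1-(1-q_0)\chi(k)}\,dk,$$
where $\chi$ is the characteristic function of $G$. The function $\chi^2$ is integrable, and the denominator is at least a constant times $\min(k^2,1)$. Hence $g_0(p)=g_0(0)+O(1)$ on compact sets as $s\to0$. Rescaling $k$ by $\sqrt{q_0}$ gives $g_0(0)\sim1/(\sigma\sqrt{2q_0})$.

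The difference $q-q_0$ is nonnegative and supported in $[-p_0,p_0]$. Put
$$w=\int(q-q_0)\sim As^\gamma,\qquad m(p')=\int[q(y)-q_0]\,g(y,p')\,dy\in[0,1].$$
On compact sets, the resolvent identity $g=g_0-g_0(q-q_0)g$ gives $g(p,p')=g_0(0)[1-m(p')]+O(1)$. Integrating against $q-q_0$ yields $m=wg_0(0)(1-m)+O(w)$. Solving for $m$, we find
$$\hat J(p,p',s)=\frac1{w+1/g_0(0)}+O(1),\qquad w+\frac1{g_0(0)}\sim A_*s^\mu. \tag{27}$$

Equation (11) remains valid, so the argument of Sec. III B applies with Eq. (27) in place of Eq. (9). Uniformly on compact sets of $p$,
$$\rho(p,t)=\frac{1+o(1)}{A_*\Gamma(\mu)}\int_0^t t'^{\,\mu-1}e^{-R(p)(t-t')}dt'. \tag{28}$$
In particular, $t^{1-\mu}\rho(p,t)\to1/[A_*\Gamma(\mu)R(p)]$ for $p\neq0$. The probability of $|p|\le p_0$ tends to $0$, $A/A_*$, and $1$ for $\alpha<2$, $\alpha=2$, and $\alpha>2$, respectively. This proves the three regimes predicted by the renewal theory [6].

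### B. Distributional characteristics of time-averaged observables

We return to general $\xi$ and introduce the momentum scale $\Lambda=\lambda^\mu$. Suppose that, for some fixed $p_1\ge p_0$,
$$\Lambda\int_{|p|\le p_1}q_\lambda\,dp\to\psi_0,\qquad \Lambda\int_{|p|\le p_1}f_\lambda\,dp\to\Phi_0. \tag{29}$$
Suppose also that, uniformly on $p_1/\Lambda<|x|\le X$ for every $X$,
$$\Lambda^2q_\lambda(\Lambda x)\to U(x)=\frac{\epsilon s+\epsilon'u|x|^\beta}{R_0},\qquad \Lambda^2f_\lambda(\Lambda x)\to\frac{\epsilon}{R_0}, \tag{30}$$
where $\epsilon,\epsilon'\in\{0,1\}$, and $\psi_0>0$ if $U\equiv0$. Let $\varphi$ be the bounded solution of $\frac12\sigma^2\varphi''=U\varphi$ on $[0,\infty)$ with $\varphi(0)=1$. Appendix C proves that
$$h_\lambda(p_{\rm in})\to\Pi(u,s)=\frac{\Phi_0+(2\epsilon/R_0)\int_0^\infty\varphi\,dx}{\psi_0+\sigma^2|\varphi'(0)|}, \tag{31}$$
with the integral omitted when $\epsilon=0$. The numerator and denominator each contain a trapping term and a recycling term.

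First let $\mathcal O$ have compact support and $a_{\mathcal O}<\infty$, and take $b=\Lambda$. Then $\epsilon=\mathbf 1_{\alpha\le2}$ and $\epsilon'=0$. The calculation of Sec. III C gives $\psi_0=As^\gamma\mathbf 1_{\alpha\ge2}+ua_{\mathcal O}$ and $\Phi_0=As^{\gamma-1}\mathbf 1_{\alpha\ge2}$. Equation (31) becomes $\Pi=A_*s^{\mu-1}/(A_*s^\mu+ua_{\mathcal O})$, which is the Darling–Kac law of order $\mu$.

Now let $\mathcal O=|p|^\beta$ with any $\beta>0$. We take $p_1=p_0$, $\theta=\beta\gamma$, and
$$b=\lambda^\nu,\qquad \nu=\max\{(2+\beta)\mu,\;1-\theta\}. \tag{32}$$
The two exponents coincide at $\alpha=2\beta+2$. Since $Q(z)\sim z$ at zero, Eq. (30) holds with $\epsilon=\mathbf 1_{\alpha\le2}$ and $\epsilon'=\mathbf 1_{\alpha\le2\beta+2}$.

It remains to verify Eq. (29). For $\alpha\ge2\beta+2$, the calculation leading to Eq. (17) applies unchanged. For $\alpha<2\beta+2$, we have $\nu>1-\theta$ and $\nu>\gamma$. By Eq. (3), $\int_{|p|\le p_0}Q(z_2)dp$ is $O(\lambda^{-\nu\gamma/(1-\theta)})$ if $\beta<\alpha-1$, and $O(\lambda^{-\nu}\ln\lambda)$ otherwise. In both cases it is $o(\lambda^{-\gamma})$. Also $z_2\to0$ at fixed $\lambda^\gamma p$, so dominated convergence applies to $f_\lambda$. Therefore,
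$$(\psi_0,\Phi_0)=\begin{cases}(0,\,0)&(\alpha<2),\\ (As^\gamma,\,As^{\gamma-1})&(2\le\alpha<2\beta+2),\\ (\psi(u,s),\,\Phi(u,s))&(\alpha\ge2\beta+2).\end{cases} \tag{33}$$

For $\epsilon=0$ and $\epsilon'=1$, put $\zeta=1/(2+\beta)$ and $k^2=2u/(\sigma^2R_0)$. Then $\varphi\propto\sqrt x\,\mathcal K_\zeta(2\zeta kx^{1/(2\zeta)})$, where $\mathcal K_\zeta$ is the modified Bessel function of the second kind. Its expansion at zero gives
$$\sigma^2|\varphi'(0)|=Bu^\zeta,\qquad B=\sigma^2\left(\frac{2\zeta^2}{\sigma^2R_0}\right)^{\zeta}\frac{\Gamma(1-\zeta)}{\Gamma(1+\zeta)}. \tag{34}$$
This is the classical stable exponent of a Brownian power functional at an inverse local time [16]. Equation (31) now reads
$$\Pi(u,s)=\begin{cases}\dfrac{(2/R_0)\int_0^\infty\varphi\,dx}{\sigma^2|\varphi'(0)|}&(1<\alpha<2),\\[3mm] \dfrac{As^{-1/2}+(2/R_0)\int_0^\infty\varphi\,dx}{As^{1/2}+\sigma^2|\varphi'(0)|}&(\alpha=2),\\[3mm] \dfrac{As^{\gamma-1}}{As^\gamma+Bu^\zeta}&(2<\alpha<2\beta+2),\\[3mm] \dfrac{\Phi(u,s)}{\psi(u,s)+Bu^\zeta}&(\alpha=2\beta+2),\\[3mm] \dfrac{\Phi(u,s)}{\psi(u,s)}&(\alpha>2\beta+2).\end{cases} \tag{35}$$
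In the first two lines, $U=(s+u|x|^\beta)/R_0$.

In every case $\Pi\to1/s$ as $u\to0$ and $\Pi\to0$ as $u\to\infty$. For the last three lines, this follows directly from Eqs. (17) and (35). For the first two, the maximum principle bounds $\varphi$ by the solution with $u=0$ and by the solution with $s=0$. The first bound and $\sigma^2|\varphi'(0)|=2\int_0^\infty U\varphi\,dx$ give the limit $u\to0$ and keep the numerator bounded. The second gives $\sigma^2|\varphi'(0)|\ge Bu^\zeta$.

The criterion (6) therefore applies, and the limit has no atom at zero. For all $\alpha>1$ and $\beta>0$,
$$t^{1-\nu}\,\overline{\mathcal O}(t)\Rightarrow Z,\qquad 0<Z<\infty\ \text{almost surely}, \tag{36}$$
with the law of $Z$ given by Eq. (35). In particular, $\overline{\mathcal O}(t)\to0$ in probability if and only if $\alpha>\beta+2$.

### C. Kinetic energy

We now set $\beta=2$ and write $\overline E(t)$ for the time average of $p^2$.

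For $\alpha<2$, the first line of Eq. (35) is the Feynman–Kac resolvent of Brownian motion with variance $\sigma^2R_0$ per unit time. Thus $\overline E(t)/t\Rightarrow\sigma^2R_0\int_0^1\mathcal B(t')^2dt'$, where $\mathcal B$ is standard Brownian motion. At $\alpha=2$ the scale is still $t$, but the trap changes the law. The extra terms have the form associated with a non-local sticky point [17].

For $2<\alpha<6$, the third line of Eq. (35) gives $\langle e^{-uZ}\rangle=\langle\exp[-(B/A)u^{1/4}M_\gamma]\rangle$. Hence
$$t^{1-4\gamma}\,\overline E(t)\Rightarrow(B/A)^4M_\gamma^4L_{1/4}, \tag{37}$$
with independent factors. The distributions of $\xi$ and of the jumps enter only through the scale. The shape of the law is therefore universal even though the energy is non-integrable, and there is no transition at $\alpha=3$.

At $\alpha=4$, no rescaling is needed and $M_{1/4}^4=1/L'_{1/4}$. For independent stable variables, $(L_\gamma/L'_\gamma)^\gamma$ has Lamperti's density $\sin(\pi\gamma)/[\pi\gamma(1+2y\cos\pi\gamma+y^2)]$ on $y>0$ [18]. Integrating it gives
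$$\lim_{t\to\infty}\Pr\{\overline E(t)\le yE_*\}=\frac4\pi\arctan\frac{y^{1/4}}{\sqrt2+y^{1/4}},\qquad E_*=\frac{\sigma^6}{128\,\Gamma(5/4)^4\langle\xi^{1/4}\rangle^4\,p_0^4}. \tag{38}$$
Here $E_*$ is the limiting median. By contrast, the confined model at $\alpha=4$ has $\overline E(t)$ of order $t^{-1/2}$.

At $\alpha=6$, trapping and recycling contribute on the same scale $t^{-1/3}$. For $\alpha>6$, we have $t^{2\gamma}\overline E(t)\Rightarrow Z_\xi$, exactly as with confinement, and Eqs. (19)–(25) describe this limit law.

The ensemble average behaves differently. Let $n(t)$ count the jumps in $[0,t]$, including the initial one. It is a stopping time for the sequence of jumps and waiting times, and it has finite mean because $R\le R_0$. Wald's identity gives
$$\langle p(t)^2\rangle=p_{\rm in}^2+\sigma^2\langle n(t)\rangle\to\infty. \tag{39}$$
For $\alpha>4$, therefore, $\overline E(t)\to0$ in probability while $\langle\overline E(t)\rangle\to\infty$.

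## V. Conclusion

For the confined HRW, the exponential model is asymptotically exact, both for the propagator and for time averages. In the non-integrable phase, the normalized limit law is independent of the jump kernel and determines the waiting-time distribution. The deterministic model minimizes every convex measure of its fluctuations.

Without confinement, the cooled peak of the Markov model is unchanged for $\alpha>2$. The time-averaged energy, however, tends to zero only for $\alpha>4$, and it recovers the confined law only for $\alpha>6$. Table I collects the results.

| Model | Range | Scale of $\overline E(t)$ | Limit law |
|---|---|---|---|
| confined | $1<\alpha<3$ | $t^{\gamma-1}$ | Mittag-Leffler, Eq. (15) |
| confined | $\alpha=3$ | $t^{-2/3}\ln t$ | Mittag-Leffler, Eq. (16) |
| confined | $\alpha>3$ | $t^{-2\gamma}$ | $Z_\xi$, Eq. (19) |
| unconfined | $1<\alpha<2$ | $t$ | Brownian quadratic functional |
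| unconfined | $\alpha=2$ | $t$ | Eq. (35), second line |
| unconfined | $2<\alpha<6$ | $t^{4\gamma-1}$ | Eq. (37), or Eq. (38) at $\alpha=4$ |
| unconfined | $\alpha=6$ | $t^{-1/3}$ | Eq. (35), fourth line |
| unconfined | $\alpha>6$ | $t^{-2\gamma}$ | $Z_\xi$, Eq. (19) |

*Table I. Limit laws of the time-averaged kinetic energy, with $\gamma=1/\alpha$.*

All results concern the one-dimensional model with the rate (1). The propagator formulas assume exponential waiting times, whereas the limit laws require only $\langle\xi\rangle=1$.

## Appendix A: From double Laplace transforms to limit laws

Let $F_\lambda(u)=\langle e^{-u\mathcal S(\lambda)/b(\lambda)}\rangle$. Since $|uF_\lambda'(u)|\le1$, these functions are equicontinuous on compact subsets of $(0,\infty)$. Hence, for fixed $t>0$,
$$\langle e^{-u\mathcal S(\lambda t)/b(\lambda)}\rangle=F_{\lambda t}(ut^\nu)+o(1). \tag{A1}$$
The left side is bounded and nonincreasing in $t$, and its Laplace transform converges. By Helly's theorem and the uniqueness of Laplace transforms, it converges for all but countably many $t$.

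Taking $u=1$ shows that $F_\lambda$ converges on a dense set, and therefore everywhere on $(0,\infty)$. The limit is the Laplace transform of a variable $Z\in[0,\infty]$. Dominated convergence in Eq. (A1) gives the identity in Eq. (6). Finally, $\Pr(Z<\infty)=s\Pi(0+,s)=1$ and $\Pr(Z=0)=s\Pi(\infty,s)$.

## Appendix B: Convergence of the moments in the confined model

Let $\mathcal O=|p|^\beta$, and suppose that all moments of $\xi$ are finite. Let $T$ be an independent exponential time of mean $t$. Write $\mathcal S(T)=\sum_jX_j$, where $X_j$ is the contribution of the $j$th sojourn, and put $\mathcal S_j=\sum_{i>j}X_i$. Define
$$m_n=\sup_{p_{\rm in}}\langle\mathcal S(T)^n\rangle,\qquad a_k=\sup_{p_{\rm in}}\Big\langle\sum_jX_j^k\Big\rangle.$$
We expand the telescoping sum $\mathcal S(T)^n=\sum_j[(X_j+\mathcal S_j)^n-\mathcal S_j^n]$. If $T$ outlasts the $j$th sojourn, the process restarts with a jump and a fresh exponential time. Otherwise $\mathcal S_j=0$. Thus
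$$m_n\le\sum_{k=1}^n\binom nk a_km_{n-k},\qquad m_0=1. \tag{B1}$$

The function $\langle\sum_jX_j^k\rangle$ solves Eq. (4) with $q=Q(1/(tR))$ and $f=|p|^{k\beta}\langle\min(\xi/R,T)^k\rangle$. Equation (7) gives $a_k\le Ct^\gamma\int f$ for large $t$.

Put $\beta'=\min(\beta,\alpha-1)$. On the confined interval, $|p|^\beta\le C|p|^{\beta'}$ and $1/R\le C|p|^{-\alpha}$. If $k(\alpha-\beta')>1$, extending the integral to the real line and rescaling gives
$$\int f\le C\big\langle T^k(\xi/T)^{(k\beta'+1)\gamma}\big\rangle.$$
Hence $a_k=O(t^{k(1-\beta'\gamma)})=O(b(t)^k)$.

The only remaining case is $k=1$ with $\beta\ge\alpha-1$. Then $\int f\le\int|p|^\beta\min(1/R,t)\,dp$. This is $O(1)$ for $\beta>\alpha-1$ and $O(\ln t)$ for $\beta=\alpha-1$, so again $a_1=O(b(t))$.

Induction in Eq. (B1) gives $m_n=O(b(t)^n)$. Since $\mathcal S$ is nondecreasing and $\Pr(T>t)=1/e$, we have $\langle\mathcal S(t)^n\rangle\le e\,m_n$. Every power of $\mathcal S(t)/b(t)$ is therefore uniformly integrable, and the moments converge.

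## Appendix C: Continuum limit for the unconfined model

We prove Eq. (31) under the assumptions (29) and (30). Put $r=q_\lambda h_\lambda-f_\lambda$, so that $|r|\le q_\lambda/s\le1/s$. Equation (4) and the assumptions give
$$G*h_\lambda-h_\lambda=G*r,\qquad \int_{|p|\le X\Lambda}|r|\,dp=O(1/\Lambda)\quad\text{for every }X. \tag{C1}$$
Let $\Delta$ denote a jump. Its finite variance implies $\Lambda^2\Pr(|\Delta|>\Lambda)\to0$.

*Compactness.* The function $\kappa(y)=(2/\sigma^2)\int_{|y|}^\infty(z-|y|)G(z)\,dz$ is a probability density satisfying $\frac12\sigma^2\kappa''=G-\delta$. Hence $H_\lambda(x)=(\kappa*h_\lambda)(\Lambda x)$ obeys the exact equation
$$\tfrac12\sigma^2H_\lambda''(x)=\Lambda^2(G*r)(\Lambda x). \tag{C2}$$
The $L^1$ norm of the right side on $[-X,X]$ is at most
$$\Lambda\int_{|p|\le(X+1)\Lambda}|r|\,dp+\frac{2X\Lambda^2}{s}\Pr(|\Delta|>\Lambda)=O(1).$$
Since $0\le H_\lambda\le1/s$, the derivatives $H_\lambda'$ are locally bounded, uniformly in $\lambda$. By the Arzelà–Ascoli theorem, every sequence $\lambda\to\infty$ has a subsequence along which $H_\lambda$ converges locally uniformly to a bounded function $H$.

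*Removal of the smoothing.* For any fixed bounded probability density $k$ and $|p|\le X\Lambda$, Eq. (C1) gives
$$|k*r|(p)\le\|k\|_\infty\,O(1/\Lambda)+s^{-1}\int_{|y|>\Lambda}k(y)\,dy\to0.$$
Iterating Eq. (C1) gives $h_\lambda=G^{*n}*h_\lambda-\sum_{j=1}^nG^{*j}*r$. Consequently, for every $n$,
$$\limsup_{\lambda\to\infty}\ \sup_{|p|\le X\Lambda}|h_\lambda-\kappa*h_\lambda|\le s^{-1}\|G^{*n}-\kappa*G^{*n}\|_1. \tag{C3}$$
Prokhorov's local limit theorem states that normalized sums of independent, identically distributed variables with a density and finite variance converge to a Gaussian in total variation [19]. It implies $\|G^{*n}-G^{*n}(\cdot-y)\|_1\to0$ for each $y$. By dominated convergence, the right side of Eq. (C3) tends to zero. Thus $h_\lambda(\Lambda x)\to H(x)$ locally uniformly, and $h_\lambda(p_{\rm in})\to H(0)$.

*The limit equation.* For a smooth, compactly supported function $\omega$, Eq. (C2) gives
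$$\tfrac12\sigma^2\int H_\lambda\omega''dx=\Lambda\int r(p)\Big\langle\omega\Big(\frac{p+\Delta}{\Lambda}\Big)\Big\rangle dp.$$
The event $|\Delta|>\Lambda$ contributes at most $s^{-1}\|\omega\|_1\Lambda^2\Pr(|\Delta|>\Lambda)\to0$. On its complement, only $|p|=O(\Lambda)$ contributes, and the average differs from $\omega(p/\Lambda)$ by a uniform $o(1)$. Equation (C1) allows us to make this replacement. Equations (29) and (30) then yield, in the sense of distributions,
$$\tfrac12\sigma^2H''=UH-\frac{\epsilon}{R_0}+[\psi_0H(0)-\Phi_0]\,\delta(x). \tag{C4}$$

If $U\equiv0$, then $\epsilon=0$ and $H$ is linear on each half-line. Being bounded and continuous, it is constant, and $H(0)=\Phi_0/\psi_0$.

Otherwise, $\varphi$ and $\varphi'$ decay at least exponentially, while $H'$ grows at most polynomially. We multiply Eq. (C4) by $\varphi(|x|)$ and integrate by parts twice:
$$\sigma^2\varphi'(0)H(0)=-\frac{2\epsilon}{R_0}\int_0^\infty\varphi\,dx+\psi_0H(0)-\Phi_0.$$
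Since $\varphi'(0)<0$, this gives the value in Eq. (31). In both cases $H(0)$ is independent of the subsequence, which proves the convergence.
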